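\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\KT}{\mathcal K_{\mathcal T}^\times}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Short proofs for Picard $1$--motives]{Projectivity and Fitting ideals of $\ell$--adic realizations\\ of Picard $1$--motives: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\to Z'$ be a $G$--Galois cover of curves over an algebraically closed field. Let $\cM$ be the Picard $1$--motive defined by two disjoint, non-empty, finite, $G$--stable sets of points, the first of which contains the ramified points. Greither and Popescu proved that $T_\ell(\cM)$ is $\Z_\ell[G]$--projective for every prime $\ell$. For abelian covers defined over a finite field, they also proved that its Fitting ideal is generated by the equivariant $L$--function. We give short proofs of both theorems, for all $\ell$. Projectivity is read off from one exact sequence by means of the theorems of Hilbert and Tsen, and the Hurwitz and Deuring--Shafarevich formulas are not needed. At the characteristic prime, the Fitting ideal is found by counting points in the kernels of separable isogenies. No \'etale or crystalline cohomology is used.
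\end{abstract}

\maketitle

\section{\bf Introduction}

This paper has two aims, one for each of the main theorems of Greither and Popescu \cite{GP}.

{\it First,} let $Z\to Z'$ be a $G$--Galois cover of smooth projective curves over an algebraically closed field. Let $\cS$ and $\cT$ be disjoint, non-empty, finite, $G$--stable sets of points of $Z$, with all ramified points lying in $\cS$. We reprove that the $\ell$--adic realization $T_\ell(\cM)$ of the associated Picard $1$--motive is projective over $\Z_\ell[G]$, and free of explicit rank if $G$ is an $\ell$--group (see Theorem \ref{main-ct}, which contains Theorems 3.9 and 3.10 of \cite{GP}).

The proof in \cite{GP} is a dimension count. It determines $\cM[\ell]^G$, compares its dimension with that of $\cM[\ell]$ by the Hurwitz formula or, in characteristic $\ell$, by the Deuring--Shafarevich formula, and applies a criterion of Nakajima \cite{Nakajima}. Disconnected curves are then treated separately. We use instead the exact sequence
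$$0\longrightarrow \cM[\ell]\longrightarrow \KT/\ell\longrightarrow \Div(Z\setminus(\cS\cup\cT))/\ell\longrightarrow 0,$$
where $\KT$ is the group of rational functions equal to $1$ on $\cT$ (see Proposition \ref{sequence}). The right-hand term is induced, and $\widehat H^0$ of the middle term vanishes by the theorems of Hilbert and Tsen. This forces $\cM[\ell]$ to be free when $G$ is an $\ell$--group, whatever the characteristic and whether or not $Z$ is connected.

The description of $\cM[\ell]$ by functions and the comparison of the cohomology of $\KT$ with that of $\cK^\times$ are due to Greither and Popescu (Proposition 2.9 and the proof of Theorem 3.1 in \cite{GP}). We add the exactness on the right and Tsen's theorem, which together replace the dimension count. The use of the cohomological triviality of a multiplicative group has a precedent in Iwasawa's proof of Kida's formula \cite{Iwasawa}. For earlier work on generalized Jacobians as Galois modules, see \cite{RV}.
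\medskip

{\it Second,} suppose that $G$ is abelian and that the data are defined over a finite field of characteristic $p$. We reprove, for every prime $\ell$, the equality
$$\Fit_{\Z_\ell[[G\times\Gamma]]}(T_\ell(\cM))=\left(\Theta_{S,\Sigma}(\gamma^{-1})\right),$$
where $\Gamma$ is the absolute Galois group of the finite field, $\gamma$ is its arithmetic Frobenius, and $\Theta_{S,\Sigma}$ is the equivariant $L$--function (see Theorem \ref{Fitting}, which is Theorem 4.3 of \cite{GP}).

For $\ell\ne p$ we follow \cite{GP}, and we include a proof of the identity of Deligne \cite[Ch.~V]{Tate} that is quoted there. The gain is at $\ell=p$, where \cite{GP} relies on Berthelot's crystalline expression for $L$--functions and on the comparison theorem of Bloch and Illusie. We replace these by one observation: an endomorphism of the Jacobian that is congruent to $1$ modulo Frobenius is separable, so the $p$--part of its degree is visible on the $p$--adic Tate module. The Chinese remainder theorem then shows that $T_p(\cM)$ accounts for exactly the unit roots of the $L$--function, character by character. This step adapts a lemma of Weil on characteristic polynomials \cite[Ch.~VII, \S1]{Lang}. The link between $T_p$ and unit roots is itself classical, and is usually derived from Dieudonn\'e theory (cf.\ \cite{Manin}).
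\medskip

The other approach known to us is Witte's \cite{Witte2}, which builds on \cite{Witte1}. It yields non-commutative generalizations by means of perfect complexes of \'etale sheaves and their $K$--theory. The exact sequence above can be regarded as an elementary substitute for such a complex.

Our proofs assume no result of \cite{GP}. They use Riemann--Roch, weak approximation, Hilbert's Theorem 90, and the basic properties of Jacobians and of Tate cohomology. In \S4 they also use two textbook theorems of Weil, which involve neither $G$ nor the $p$--adic Tate module (Theorem \ref{Weil}). The applications in \S\S5--6 of \cite{GP} follow as before, and we do not repeat them.

\section{\bf Picard $1$--motives and an exact sequence for their torsion points}

This section fixes the definitions, which go back to Deligne \cite[\S10]{Deligne}, and proves the exact sequence of the introduction. For an abelian group $A$ we write $A/n:=A\otimes\Z/n\Z$.

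Let $Z$ be a smooth projective curve, possibly disconnected, over an algebraically closed field $\kappa$. Let $\cK$ be the product of the function fields of its components, and $J$ the product of their Jacobians. Let $\cS$ and $\cT$ be disjoint finite sets of closed points, {\it each of which meets every component of $Z$.} Put
$$\KT:=\{f\in\cK^\times\mid f(w)=1\text{ for all }w\in\cT\},$$
$$E:=\Div^0(Z\setminus\cT),\qquad L:=\Div^0(\cS),\qquad D:=\Div(Z\setminus(\cS\cup\cT)),$$
where $\Div^0$ means degree zero on every component. Because $\cT$ meets every component, the divisor map is injective on $\KT$. In particular $\KT$ is torsion-free. We call its image $B\subseteq E$. Because $\cS$ meets every component, discarding the points of $\cS$ identifies $E/L$ with $D$.

The generalized Jacobian has group of points $J_\cT(\kappa)=E/B$, and there is an exact sequence
\begin{equation}\label{torus}
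0\longrightarrow L_\cT\otimes\kappa^\times\longrightarrow J_\cT(\kappa)\longrightarrow J(\kappa)\longrightarrow 0.
\end{equation}
Here $L_\cT$ is the lattice $\Z[\cT]/\Z[\pi_0(Z)]$, a component being identified with the sum of the points of $\cT$ on it. Thus $J_\cT(\kappa)$ is divisible.

\begin{definition}
The Picard $1$--motive $\cM=\cM_{\cS,\cT}$ is the map $L\to J_\cT(\kappa)$ that sends a divisor $x$ to its class $\widehat x$. For $n\geq 1$ and a prime $\ell$, set
$$\Phi_n:=\{(\widehat e,x)\in J_\cT(\kappa)\times L\mid n\widehat e=\widehat x\},\qquad \cM[n]:=\Phi_n/n,\qquad T_\ell(\cM):=\varprojlim_m\cM[\ell^m],$$
with transition maps induced by $(\widehat e,x)\mapsto(\ell\widehat e,x)$.
\end{definition}

By divisibility, $\Phi_n$ is an extension of the free group $L$ by $J_\cT[n]$. This gives exact sequences
\begin{equation}\label{weights}
0\to J_\cT[n]\to\cM[n]\to L/n\to 0,\qquad 0\to T_\ell(J_\cT)\to T_\ell(\cM)\to L\otimes\Z_\ell\to 0.
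\end{equation}
Comparing them, we see that $T_\ell(\cM)$ is $\Z_\ell$--free of finite rank, with $T_\ell(\cM)/\ell=\cM[\ell]$.

\begin{proposition}\label{sequence}
For each $n\geq1$ there is a canonical exact sequence
$$0\longrightarrow\cM[n]\longrightarrow\KT/n\longrightarrow D/n\longrightarrow 0,$$
in which a function is sent to the part of its divisor outside $\cS$.
\end{proposition}

\begin{proof}
The map on the right is $B/nB\to E/(nE+L)$. It is onto because $E/B$ is divisible. Its kernel is $(B\cap(nE+L))/nB$, and $\Phi_n$ maps onto this kernel by $(\widehat e,x)\mapsto ne-x$.

Suppose that $ne-x=nb$ with $b\in B$. Then $y:=e-b$ satisfies $ny=x\in L$. As $E/L$ is torsion-free, $y\in L$, and $(\widehat e,x)=(\widehat y,ny)$. Conversely, every pair $(\widehat y,ny)$ with $y\in L$ maps to zero. These pairs make up $n\Phi_n$, since $\Phi_n\to L$ is onto.
\end{proof}

\section{\bf Cohomological triviality of the $\ell$--adic realizations}

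We keep the notation of \S2. Let $G$ be a finite group that acts on $Z$ over $\kappa$, preserves $\cS$ and $\cT$, and acts freely on the closed points outside $\cS$. These hypotheses pass to subgroups of $G$. They hold in the setting of \cite{GP}, where $Z$ is a $G$--Galois cover of a connected curve, unramified outside $\cS$. Indeed, $G$ then permutes the components of $Z$ transitively, so a non-empty $G$--stable set meets all of them.

Let $\pi:Z\to Z':=Z/G$ be the quotient map, and put $\cS':=\pi(\cS)$ and $\cT':=\pi(\cT)$. We write $\cK'$, $D'$ and $\cM'$ for the objects of \S2 attached to $(Z',\cS',\cT')$.

\begin{lemma}\label{Tsen}
We have $\widehat H^0(G,\KT)=H^1(G,\KT)=0$.
\end{lemma}

\begin{proof}
By weak approximation, $\cK^\times/\KT\simeq\bigoplus_{w\in\cT}\cK_w^\times/(1+\mathfrak m_w)$, where $\cK_w$ is the completion at $w$ and $\mathfrak m_w$ is its valuation ideal. This module is induced, since $G$ permutes $\cT$ freely. So we may replace $\KT$ by $\cK^\times$. By Shapiro's lemma we may then assume that $Z$ is connected. Now $\cK/\cK'$ is a Galois extension of fields with group $G$, and $H^1$ vanishes by Hilbert's Theorem 90.

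The vanishing of $\widehat H^0$ says that every $c\in\cK'^\times$ is a norm. This is Tsen's theorem (see \cite[Ch.~X, \S7]{Serre}), and we recall the argument. Let $d:=|G|$, let $A$ be the polar divisor of $c$, and let $z$ be a point of $Z'$. The map
$$H^0(Z,\pi^*(mz))\oplus H^0(Z',mz)\longrightarrow H^0(Z',dmz+A),\qquad (f,h)\longmapsto N_{\cK/\cK'}(f)-ch^d,$$
is given by forms of degree $d$ over $\kappa$. By Riemann--Roch, its source has dimension $(d+1)m+O(1)$ and its target has dimension $dm+O(1)$. For large $m$ it therefore has a zero $(f,h)\ne(0,0)$. Then $h\ne0$, and $c=N_{\cK/\cK'}(f/h)$.
\end{proof}

The next lemma is standard (cf.\ \cite[Ch.~IX]{Serre}).

\begin{lemma}\label{free}
If $G$ is an $\ell$--group and $N$ is a finite $\F_\ell[G]$--module with $\widehat H^0(G,N)=0$, then $N$ is free of rank $\dim_{\F_\ell}N^G$.
\end{lemma}

\begin{proof}
Choose $r$ elements of $N$ whose norms form a basis of $N^G$. They define a map $\F_\ell[G]^r\to N$ that is bijective on invariants. Every non-zero $\F_\ell[G]$--module has non-zero invariants, so the map is injective. It splits, as $\F_\ell[G]$ is self-injective. A complement has no non-zero invariants, hence is zero.
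\end{proof}

\begin{proposition}\label{ml-free}
If $G$ is an $\ell$--group, then $\cM[\ell]$ is $\F_\ell[G]$--free of rank $\dim_{\F_\ell}\cM'[\ell]$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Tsen} to the cohomology sequence of $0\to\KT\overset{\ell}{\to}\KT\to\KT/\ell\to0$. This gives
$$\widehat H^0(G,\KT/\ell)=0,\qquad (\KT/\ell)^G=\cK'^{\times}_{\cT'}/\ell.$$
Since $G$ permutes the basis of $D$ freely, we also have
$$\widehat H^{-1}(G,D/\ell)=0,\qquad (D/\ell)^G=D'/\ell,$$
where the last identification is by $\pi^*$. By Proposition \ref{sequence} for $Z$ and for $Z'$, the left-hand equalities give $\widehat H^0(G,\cM[\ell])=0$, and the right-hand ones give $\cM[\ell]^G=\cM'[\ell]$. Lemma \ref{free} finishes the proof.
\end{proof}

\begin{theorem}[Greither--Popescu]\label{main-ct}
Let $\ell$ be any prime.
\begin{enumerate}
\item $T_\ell(\cM)$ is a finitely generated projective $\Z_\ell[G]$--module. In particular, it is $G$--cohomologically trivial.
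\item If $G$ is an $\ell$--group, then $T_\ell(\cM)$ is $\Z_\ell[G]$--free of rank $r:=\dim_{\F_\ell}\cM'[\ell]$. If $Z'$ is connected, of genus $g_{Z'}$ and Hasse--Witt invariant $\gamma_{Z'}$, then
$$r=\begin{cases}2g_{Z'}-2+|\cS'|+|\cT'|,&\ell\ne{\rm char}(\kappa),\\ \gamma_{Z'}-1+|\cS'|,&\ell={\rm char}(\kappa).\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{proof}
(2) Lift an $\F_\ell[G]$--basis of $\cM[\ell]=T_\ell(\cM)/\ell$. The resulting map $\Z_\ell[G]^r\to T_\ell(\cM)$ is a map of finite free $\Z_\ell$--modules that is bijective modulo $\ell$, so it is bijective. The value of $r$ is read off from (\ref{torus}) and (\ref{weights}) for $Z'$.

(1) Let $H$ be an $\ell$--Sylow subgroup of $G$. By (2), $\Z_\ell[G]\otimes_{\Z_\ell[H]}T_\ell(\cM)$ is $\Z_\ell[G]$--free. Its natural map onto $T_\ell(\cM)$ has the $G$--linear section $x\mapsto[G:H]^{-1}\sum_{g\in G/H}g\otimes g^{-1}x$.
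\end{proof}

\begin{remark}
{\bf (a)} For an $\ell$--group $G$, Proposition \ref{ml-free} gives $\dim\cM[\ell]=|G|\dim\cM'[\ell]$. For connected $Z$ this is the Hurwitz formula if $\ell\ne{\rm char}(\kappa)$, and the Deuring--Shafarevich formula otherwise. So these two inputs of \cite{GP} become corollaries.

{\bf (b)} The condition $\cT\ne\emptyset$ is a standing hypothesis in \S3 of \cite{GP}. For $\ell={\rm char}(\kappa)$ it can be dropped, since $T_\ell(\cM)$ is then independent of $\cT$. For other $\ell$ it is needed, as the cover $z\mapsto z^\ell$ of $\mathbb P^1$ with $\cS=\{0,\infty\}$ shows.
\end{remark}

\section{\bf Fitting ideals of the $\ell$--adic realizations over finite fields}

From now on $G$ is abelian, $\F$ is an algebraic closure of the finite field $\F_q$ of characteristic $p$, and $\gamma\in\Gamma:={\rm Gal}(\F/\F_q)$ is the $q$--power map. For a prime $\ell$ we write
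$$R:=\Z_\ell[G],\qquad \Lambda:=\Z_\ell[[G\times\Gamma]],\qquad V_\ell(\,\cdot\,):=T_\ell(\,\cdot\,)\otimes_{\Z_\ell}\Q_\ell.$$
The symbol $\Fit$ denotes the initial Fitting ideal. For a module with a square presentation matrix, it is generated by the determinant of that matrix.

\subsection{\bf Algebraic preparations}
Let $V$ be a $\Q_\ell[G][t]$--module of finite dimension over $\Q_\ell$. Triangularize the actions of $G$ and $t$ simultaneously over $\overline\Q_\ell$. The diagonal entries form a multiset of pairs $x=(\chi,\alpha)$, where $\chi$ is a character of $G$ and $\alpha$ is an eigenvalue of $t$. We call it the {\it spectrum} of $V$. It is stable under ${\rm Gal}(\overline\Q_\ell/\Q_\ell)$. Each pair $x$ is a $\Q_\ell$--algebra morphism $\Q_\ell[G][t]\to\overline\Q_\ell$, and $\det(a\mid V)=\prod_x x(a)$. On a $\Gamma$--module, $t$ will always act as $\gamma$.

Let $N$ be a finitely generated projective $R$--module with a continuous $R$--linear action of $\Gamma$. Choose $N'$ with $N\oplus N'$ free of finite rank, let $A$ be the matrix of $\gamma\oplus0$, and put
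$$P_N(u):=\det(1-uA)\in 1+uR[u].$$
For each character $\chi$ we have $\chi(P_N)=\prod(1-\alpha u)$, the product being over the pairs $(\chi,\alpha)$ in the spectrum of $N\otimes\Q_\ell$. The following is the case of \cite[Proposition 4.1]{GP} that we need.

\begin{lemma}\label{fit}
We have $\Fit_\Lambda(N)=(P_N(\gamma^{-1}))$.
\end{lemma}

\begin{proof}
Consider the sequence
$$\Lambda\otimes_RN\xrightarrow{\ 1-\gamma^{-1}\otimes\gamma\ }\Lambda\otimes_RN\longrightarrow N\longrightarrow0.$$
It is the inverse limit of the analogous sequences for $\Lambda/(\ell^n,\gamma^m-1)$ and $N/\ell^n$, taken over the pairs $(n,m)$ such that $\gamma^m$ acts trivially on $N/\ell^n$. Those sequences are exact, because each of these rings is generated by $\gamma$ over $R$. Their terms are finite, so the limit is exact. Adding the identity of $\Lambda\otimes_RN'$ shows that $1-\gamma^{-1}A$ is a presentation matrix for $N$.
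\end{proof}

The second lemma is the variant of Weil's lemma mentioned in the introduction.

\begin{lemma}\label{unit}
Let $V$ and $W$ be finite-dimensional $\Q_p[G][t]$--modules on which all eigenvalues of $t$ satisfy $|\alpha|_p\leq1$. Suppose that
$$|\det(a\mid V)|_p=|\det(a\mid W)|_p\qquad\text{for all }a\in1+t\,\Z[G][t].$$
Then every pair $(\chi,\alpha)$ with $|\alpha|_p=1$ has the same multiplicity in the spectra of $V$ and $W$.
\end{lemma}

\begin{proof}
For $b\in\Q_p[G][t]$, let $\nu_V(b)$ be the product of the numbers $|x(b)|_p$ over the pairs $x=(\chi,\alpha)$ in the spectrum of $V$ with $|\alpha|_p=1$. As $n\to\infty$, the power $\alpha^{n!}$ tends to $1$ if $|\alpha|_p=1$, and to $0$ if $|\alpha|_p<1$. Hence
$$\nu_V(b)=\lim_{n\to\infty}\left|\det\left(1+t^{n!}(b-1)\mid V\right)\right|_p,$$
and likewise for $W$. So $\nu_V=\nu_W$ on $\Z[G][t]$. The equality extends to $\Z_p[G][t]$ by continuity, and then to $\Q_p[G][t]$ by multiplicativity.

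Distinct Galois orbits of pairs have distinct maximal ideals of $\Q_p[G][t]$ as kernels. Fix an orbit with $|\alpha|_p=1$. By the Chinese remainder theorem, some $b$ takes the value $p$ on this orbit and the value $1$ on all other pairs in the two spectra. Then $\nu_V(b)=p^{-sm}$, where $s$ is the size of the orbit and $m$ is the common multiplicity of its members in $V$. The same holds for $W$, and the lemma follows.
\end{proof}

\subsection{\bf The statement}
Let $K/k$ be an abelian extension of global function fields with group $G$, where $k$ has exact constant field $\F_q$. The constant field of $K$ may be larger. Let $X\to Y$ be the corresponding cover of smooth projective curves over $\F_q$. Let $S$ and $\Sigma$ be disjoint, non-empty, finite sets of closed points of $Y$, with $S$ containing the ramified ones. A closed point $v\notin S$ has a degree $d_v$ over $\F_q$ and a Frobenius element $\sigma_v\in G$. The equivariant $L$--function is
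$$\Theta(u)=\Theta_{S,\Sigma}(u):=\prod_{v\in\Sigma}\left(1-\sigma_v^{-1}(qu)^{d_v}\right)\prod_{v\notin S}\left(1-\sigma_v^{-1}u^{d_v}\right)^{-1}\in1+u\,\Z[G][[u]].$$
It is a polynomial, as Proposition \ref{Deligne} will show.

We apply \S\S2--3 to $Z:=X\times_{\F_q}\F$ and to the sets $\cS$ and $\cT$ of points above $S$ and $\Sigma$. The group $G\times\Gamma$ acts on $\cK=K\otimes_{\F_q}\F$, and hence on all the objects of \S2. If a point $z\in X(\F)$ is viewed as an evaluation map on functions in $K$, then $(g,\gamma^m)z=\gamma^m\circ z\circ g^{-1}$. So $\gamma$ acts on $X(\F)$ and on $J(\F)$ as the Frobenius morphism over $\F_q$ does. Moreover,
\begin{equation}\label{frob}
\gamma^{d_v}z=\sigma_v^{-1}z\qquad\text{for every point $z$ above }v\notin S.
\end{equation}

\begin{theorem}[Greither--Popescu]\label{Fitting}
For every prime $\ell$, the module $T_\ell(\cM)$ is $\Z_\ell[G]$--projective, and
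$$\Fit_{\Z_\ell[[G\times\Gamma]]}(T_\ell(\cM))=\left(\Theta_{S,\Sigma}(\gamma^{-1})\right).$$
\end{theorem}

Projectivity is Theorem \ref{main-ct}. So $P_\ell:=P_{T_\ell(\cM)}$ is defined, and by Lemma \ref{fit} it remains to show that $P_\ell(\gamma^{-1})$ and $\Theta(\gamma^{-1})$ differ by a unit of $\Lambda$. We use two classical facts.

\begin{theorem}[Weil]\label{Weil}
Let $\ell\ne p$ be a prime.
\begin{enumerate}
\item Let $C$ be a connected smooth projective curve over $\F$, and let $\phi:C\to C$ be a non-constant morphism with zero differential. Then $\phi$ has exactly $1+\deg\phi-\Tr(\phi_*\mid V_\ell(J_C))$ fixed points.
\item An isogeny $a:A\to A$ of an abelian variety over $\F$ has degree $\det(a\mid V_\ell(A))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), see \cite[Proposition 11.2]{Milne}, and note that the graph of $\phi$ is transversal to the diagonal. For (2), see \cite[\S19, Theorem 4]{Mumford}.
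\end{proof}

\subsection{\bf The case $\ell\ne p$}
Here Theorem \ref{Fitting} follows from Deligne's identity, which we prove by the usual point count.

\begin{proposition}\label{Deligne}
For $\ell\ne p$ we have $P_\ell(u)=\Theta(u)$.
\end{proposition}

\begin{proof}
Let $\phi=g^{-1}\gamma^m$, with $g\in G$ and $m\geq1$. On the points of $Z$ it is a morphism of degree $q^m$ with zero differential. Let $c$ be the number of components that it preserves. The traces of $\phi$ on $L$, on $L_\cT\otimes\Q_\ell(1)$ and on $V_\ell(J)$ are, respectively,
$$|\cS^\phi|-c,\qquad q^m(|\cT^\phi|-c),\qquad (1+q^m)c-|Z^\phi|.$$
The last value comes from Theorem \ref{Weil}(1), since components that are moved contribute neither trace nor fixed points. By (\ref{torus}) and (\ref{weights}),
$$\Tr(\phi\mid V_\ell(\cM))=q^m|\cT^\phi|-|(Z\setminus\cS)^\phi|.$$
There are $d_v|G|$ points above $v\notin S$. By (\ref{frob}), $\phi$ fixes all of them if $d_v\mid m$ and $g=\sigma_v^{-m/d_v}$, and it fixes none of them otherwise. So for every character $\chi$,
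$$\frac1{|G|}\sum_{g\in G}\chi(g)\Tr(g^{-1}\gamma^m\mid V_\ell(\cM))=q^m\sum_{\substack{v\in\Sigma\\ d_v\mid m}}d_v\,\chi(\sigma_v)^{-m/d_v}-\sum_{\substack{v\notin S\\ d_v\mid m}}d_v\,\chi(\sigma_v)^{-m/d_v}.$$
The left side is the trace of $\gamma^m$ on the $\chi$--eigenspace, which is the coefficient of $u^m/m$ in $-\log\chi(P_\ell)$. The right side is the same coefficient of $-\log\chi(\Theta)$.
\end{proof}

\subsection{\bf The case $\ell=p$}
For each character $\chi:G\to\overline\Q_p^\times$, factor $\chi(\Theta)=\prod_i(1-\alpha_{\chi,i}u)$ with $\alpha_{\chi,i}\ne0$. The $\alpha_{\chi,i}$ are algebraic integers, because $\Theta\in1+u\,\Z[G][u]$.

\begin{proposition}\label{unit-roots}
For every $\chi$, we have $\displaystyle\chi(P_p)=\prod_{|\alpha_{\chi,i}|_p=1}(1-\alpha_{\chi,i}u)$.
\end{proposition}

\begin{proof}
Let $W:=\Q[G][u]/(\Theta)$, with $t$ acting as $u^{-1}$. The spectrum of $W\otimes\Q_p$ consists of the pairs $(\chi,\alpha_{\chi,i})$. The eigenvalues of $\gamma$ on $V_p(\cM)$ are units, since $\gamma$ is an automorphism of a lattice. By Lemma \ref{unit}, it is therefore enough to prove that
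\begin{equation}\label{goal}
|\det(a\mid W)|_p=|\det(a\mid V_p(\cM))|_p\qquad\text{for all }a\in1+t\,\Z[G][t].
\end{equation}
Fix such an $a$, and let $a_J$ be the endomorphism of $J$ obtained by substituting Frobenius for $t$. Frobenius has zero differential, so the differential of $a_J$ is the identity. Thus $a_J$ is a separable isogeny. We show that both sides of (\ref{goal}) equal $|\det(a\mid L)\cdot\deg a_J|_p$.
\medskip

\noindent{\bf Step 1. The left side.} Choose a prime $\ell'\ne p$. By Proposition \ref{Deligne}, $W\otimes\Q_{\ell'}$ and $V_{\ell'}(\cM)$ have the same spectrum. So (\ref{torus}), (\ref{weights}) and Theorem \ref{Weil}(2) give
$$\det(a\mid W)=\det(a\mid L)\cdot\deg a_J\cdot\det(a\mid L_\cT\otimes\Q_{\ell'}(1)).$$
All three factors are rational integers. The last is congruent to $1$ modulo $q$, because in a basis of $L_\cT$ the element $t$ acts by $q$ times an integral matrix.
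\medskip

\noindent{\bf Step 2. The right side.} By separability, the kernel of $a_J$ on $J(\F)$ has order $\deg a_J$. As this kernel is finite, $a$ is injective on $T_p(J)$, and so bijective on $V_p(J)$. The snake lemma for
$$0\to T_p(J)\to V_p(J)\to J(\F)[p^\infty]\to0$$
identifies the $p$--primary part of the kernel with $T_p(J)/aT_p(J)$. Hence $|\deg a_J|_p=|\det(a\mid V_p(J))|_p$. Finally, $\F^\times$ is uniquely $p$--divisible, so (\ref{torus}) and (\ref{weights}) give $\det(a\mid V_p(\cM))=\det(a\mid L)\det(a\mid V_p(J))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fitting} for $\ell=p$]
As in \cite{GP}, we check that the remaining factor of $\Theta$ gives a unit. Since $P_p(0)=1$, the quotient $Q:=\Theta/P_p$ lies in $R[[u]]$. By Proposition \ref{unit-roots},
$$\chi(Q)=\prod_{|\alpha_{\chi,i}|_p<1}(1-\alpha_{\chi,i}u)\qquad\text{for all }\chi.$$
So $Q$ is a polynomial, and each coefficient $c$ of $Q-1$ satisfies $|\chi(c)|_p<1$ for all $\chi$. By Fourier inversion on $G$, it follows that $c^n\to0$ in $R$. Thus $Q(\gamma^{-1})-1$ is nilpotent modulo $p\Lambda$. Since $\Lambda$ is $p$--adically complete, $Q(\gamma^{-1})$ is a unit. By Lemma \ref{fit},
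$$\left(\Theta(\gamma^{-1})\right)=\left(P_p(\gamma^{-1})\right)=\Fit_\Lambda(T_p(\cM)),$$
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Deligne} P.~Deligne, {\it Th\'eorie de Hodge III}, Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem{GP} C.~Greither and C.~D.~Popescu, {\it The Galois module structure of $\ell$--adic realizations of Picard $1$--motives and applications}, Int. Math. Res. Not. (2012), 986--1036. Statement numbers refer to arXiv:1005.0661.

\bibitem{Iwasawa} K.~Iwasawa, {\it Riemann--Hurwitz formula and $p$--adic Galois representations for number fields}, T\^ohoku Math. J. {\bf 33} (1981), 263--288.

\bibitem{Lang} S.~Lang, {\it Abelian Varieties}, Interscience, 1959.

\bibitem{Manin} Yu.~I.~Manin, {\it The theory of commutative formal groups over fields of finite characteristic}, Russian Math. Surveys {\bf 18} (1963), no.~6, 1--83.

\bibitem{Milne} J.~S.~Milne, {\it Jacobian varieties}, in: Arithmetic Geometry (G.~Cornell and J.~H.~Silverman, eds.), Springer, 1986, 167--212.

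\bibitem{Mumford} D.~Mumford, {\it Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Nakajima} S.~Nakajima, {\it Equivariant form of the Deuring--\v Safarevi\v c formula for Hasse--Witt invariants}, Math. Z. {\bf 190} (1985), 559--566.

\bibitem{RV} M.~Rzedowski-Calder\'on and G.~D.~Villa-Salvador, {\it Galois module structure of generalized Jacobians}, Rev. Mat. Complut. {\bf 10} (1997), no.~1.

\bibitem{Serre} J.-P.~Serre, {\it Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{Tate} J.~Tate, {\it Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progress in Mathematics 47, Birkh\"auser, 1984.

\bibitem{Witte1} M.~Witte, {\it On a noncommutative Iwasawa main conjecture for varieties over finite fields}, arXiv:1004.2481.

\bibitem{Witte2} M.~Witte, {\it On a noncommutative Iwasawa main conjecture for function fields}, arXiv:1710.09113.

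\end{thebibliography}

\end{document}
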